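\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CP}{\mathcal P}
\newcommand{\ep}{\epsilon}
\newcommand{\cover}{\widetilde}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Transverse decomposition by majority]{Transverse decomposition of folding and unfolding sequences by majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Namazi, Pettet and Reynolds showed that distinct ergodic measures on the legal lamination of an unfolding sequence, or on the limit tree of a folding sequence, end up in edge-disjoint subgraphs. We give a short proof that treats both cases with one elementary lemma: each edge is assigned to the measure that supplies more than half of its weight. The proof uses neither the ergodic theorem nor differentiation of measures, and it decomposes every graph of the sequence, not only those in a sparse subsequence.
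\end{abstract}
\maketitle

\section{Introduction}\label{sec: introduction}

Masur's criterion \cite{Ma92} says that a Teichm\"uller ray whose vertical foliation is not uniquely ergodic diverges in moduli space. McMullen \cite{McM13} described how this happens: different ergodic measures occupy different components of a limiting noded surface.

In Outer space, rays are replaced by folding and unfolding sequences of graphs. The two directions lead to different objects, a tree with its length measures and a lamination with its currents. Namazi, Pettet and Reynolds \cite{NPR14} proved an analogue of McMullen's theorem for each direction, with edge-disjoint subgraphs in place of components. This article gives a simpler proof of their theorem.

\subsection{The decomposition theorem}

Full definitions appear in Sections \ref{sec: preliminaries}--\ref{sec: folding}. An unfolding sequence $\cdots\to G_{-1}\to G_0$ has a \emph{legal lamination} $\Lambda$, and each leaf $\omega$ of $\Lambda$ lifts to a bi-infinite path $\omega_n$ in every $G_n$. Given a length measure, let $V_n$ be the total length of $G_n$. Let $\omega_n^R$ be the subpath of $\omega_n$ formed by the edges at distance at most $RV_n$, along $\omega_n$, from the central edge $\omega_n[0,1]$. A folding sequence $G_0\to G_1\to\cdots$ has a \emph{limit tree} $T$ and maps $\phi_n:G_0\to G_n$. A \emph{transverse decomposition} of a graph is a list of subgraphs such that each edge lies in exactly one of them.

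\begin{thm}[Namazi--Pettet--Reynolds]\label{main}
Let $(G_n)$ be an unfolding or folding sequence with a length measure $\lambda$. Suppose that $(G_{n_i})$ converges in the moduli space of metric graphs to $G$, with approximating maps $\pi_i:G_{n_i}\to G$. Suppose also that either
\begin{enumerate}
\item[(U)] $(G_n)_{n\le0}$ is a reduced unfolding sequence and $\mu^1,\ldots,\mu^k$ are mutually singular currents on $\Lambda$, or
\item[(F)] $(G_n)_{n\ge0}$ is a folding sequence and $\lambda^1,\ldots,\lambda^k$ are the ergodic components of $\lambda$ on $T$.
\end{enumerate}
Then, up to finitely many terms, $(n_i)$ is a finite union of subsequences, along each of which there is a transverse decomposition $H^0,H^1,\ldots,H^k$ of $G$ with the following property for every $j\in\{1,\ldots,k\}$.
\begin{enumerate}
\item[(U)] For $\mu^j$-almost every leaf $\omega$ and every $R>0$, we have $\pi_i(\omega_{n_i}^R)\subset H^j$ for all large $i$. In particular the paths $\pi_i(\omega_{n_i})$ accumulate inside $H^j$.
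\item[(F)] For $\lambda^j$-almost every $x\in G_0$, we have $\pi_i(\phi_{n_i}(x))\in H^j$ for all large $i$.
\end{enumerate}
\end{thm}

The introduction of \cite{NPR14} does not mention a further subsequence, but the statements and proofs in its Sections 4 and 5 pass to one that is sparse enough for certain series to converge. The finite splitting in Theorem \ref{main} is a stronger conclusion, and the example in \S\ref{subsec: example} shows that it cannot be omitted. Note also that the currents in (U) need not be ergodic and the sequence in (F) need not be reduced.

The decomposition is explicit. The $j$-th measure gives each edge $e$ of $G_n$ a weight $m^j_n(e)$, which is a width in case (U) and a length in case (F). For $1\le j\le k$, let $H^j_n$ be the union of the edges $e$ of $G_n$ with
\begin{equation}\label{eq: majority}
m^j_n(e)>\sum_{l\ne j}m^l_n(e),
\end{equation}
and let $H^0_n$ be the union of the remaining edges. Two measures cannot both hold a majority, so this is a transverse decomposition of $G_n$.

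To see why it works, note that $G_n$ cuts $\Lambda$, or $G_0$, into finitely many cells, and that the measure of a cell is the weight of the corresponding edge. These partitions become arbitrarily fine. Since the measures are mutually singular, each one eventually holds the majority in the cell of almost every one of its own points (Lemma \ref{majority}). This proves (F) and places the central edge of $\omega_n$ in (U). Any other edge of $\omega_n$ that is misplaced produces a gap between visits of the shift orbit of $\omega$ to a fixed set, and such gaps are short (Lemma \ref{gaps}).

By comparison, \cite{NPR14} defines $H^j$ along a subsequence, as the union of the edges whose total $j$-th mass stays bounded below. Disjointness then has to be proved, using Birkhoff generic leaves for unfolding and Lebesgue density points for folding. The almost everywhere statements require a second extraction and, for leaves, integral estimates on occupation times. Rule \eqref{eq: majority} makes these steps unnecessary. We also do without the identification of measures with sequences of vectors \cite[Theorem 4.4, Proposition 5.4]{NPR14} and the structure of the cones that they form. No result of \cite{NPR14} is used.

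\begin{rem}
The theorem and its framework are due to \cite{NPR14}. Bestvina, Field and Kwak \cite[Theorems 1.16, 1.17]{BFK24} have already given a more direct construction of the transverse decompositions. Their set-up has a more restrictive notion of reduced sequence and quotes the two identifications just mentioned; we have not compared their argument with ours line by line. For Bratteli diagrams of finite rank, Bezuglyi, Kwiatkowski, Medynets and Solomyak \cite[Theorem 3.3]{BKMS13} obtained a similar decomposition after telescoping.

Our two measure-theoretic lemmas are classical, and we prove them in full. Lemma \ref{majority} is a weak form of L\'evy's zero-one law, proved by the stopping argument behind Doob's maximal inequality. Lemma \ref{gaps} comes from Kac's lemma \cite{Kac47}. The idea of sorting states by a threshold on conditional probabilities belongs to the theory of nonhomogeneous Markov chains developed by Blackwell \cite{Bl45} and Cohn \cite{Co89}; see \cite{So08}. The contribution of this article is the reduction of all of Theorem \ref{main} to these two lemmas.
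\end{rem}

\subsection{Outline of the paper}

Section \ref{sec: preliminaries} fixes notation and proves the two lemmas, and Section \ref{sec: sequences} recalls the definitions concerning sequences of graphs. Case (U) is proved in Section \ref{sec: unfolding} and case (F) in Section \ref{sec: folding}. Section \ref{sec: complements} is not part of the proof. It contains the example and recovers the more detailed forms of the decomposition stated in the body of \cite{NPR14}.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Lines and currents}
The graphs in our sequences are finite and connected, with fundamental group $F_N$, $N\ge2$, and with all valences at least $3$. Subgraphs may be disconnected and may have isolated vertices.

A \emph{line} in a graph $G$ is a reduced edge path $\omega:\BR\to G$, parametrized so that $\omega[t,t+1]$ is an edge for each $t\in\BZ$. Viewed as sequences of oriented edges, lines form a compact space. On it act the \emph{shift} $S\omega(t)=\omega(t+1)$ and the \emph{flip} $\iota\omega(t)=\omega(1-t)$. A \emph{current} is a nonzero finite Borel measure on this space that is invariant under $S$ and $\iota$. This is the usual notion of a current on $F_N$, read in the graph $G$.

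\subsection{Morphisms}
A \emph{change of marking} is a homotopy equivalence $f:G\to G'$ that sends vertices to vertices and immerses each edge. A \emph{lift} of a line $\omega$ in $G'$ is a path $\eta:\BR\to G$ with $f\circ\eta=\omega$.

\begin{lem}\label{unique lift}
A line has at most one lift under a change of marking.
\end{lem}

\begin{proof}
Pass to universal covers and fix $\cover f$ and $\cover\omega$. As $f_*$ is onto, any lift $\eta$ is covered by a path $\cover\eta$ with $\cover f\circ\cover\eta=\cover\omega$. So $\cover\eta$ traces a bi-infinite geodesic that $\cover f$ maps homeomorphically onto $\cover\omega$. Since $\cover f$ is a quasi-isometry, it is injective on ends. Hence $\cover\omega$ determines this geodesic, and with it $\cover\eta$.
\end{proof}

\subsection{Majorities in nested partitions}
Let $(X,m)$ be a finite measure space. Let $\CP_0,\CP_1,\ldots$ be finite measurable partitions of $X$, each refining the one before. Their members are called \emph{cells}, and $P_n(x)$ is the cell of $\CP_n$ containing $x$. The partitions \emph{generate} if every measurable set differs from a finite union of cells by a set of arbitrarily small measure. The sets that can be so approximated form a $\sigma$-algebra, so it is enough to test a family that generates the measurable sets.

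\begin{lem}\label{majority}
Suppose that the partitions generate and that $m=m^1+\cdots+m^k$, with the $m^j$ mutually singular. Then for $m^j$-almost every $x$ and all large $n$,
\[ m^j(P_n(x))>\sum_{l\ne j}m^l(P_n(x)). \]
\end{lem}

\begin{proof}
Put $m'=m-m^j$, and call a cell $P$ \emph{bad} if $m^j(P)\le m'(P)$. Let $\ep>0$. Approximating a set that carries $m^j$ and is $m'$-null, we find a union $A$ of cells of some $\CP_q$ with
\[ m^j(X\ssm A)+m'(A)<\ep. \]
Let $B$ be the union of all bad cells contained in $A$. Any two cells are nested or disjoint, so $B$ is the disjoint union of the maximal such cells. Therefore $m^j(B)\le m'(B)\le m'(A)$. If $x\in A\ssm B$, then $P_n(x)$ is not bad for any $n\ge q$. The remaining points have $m^j$-measure less than $\ep$.
\end{proof}

\subsection{Gaps between returns}

\begin{lem}\label{gaps}
Let $S$ be an invertible measure preserving map of a finite measure space $(X,m)$, and let $Y\subset X$ be measurable. For almost every $y\in Y$, the longest run of consecutive integers $t\in[-L,L]$ with $S^ty\notin Y$ has length $o(L)$ as $L\to\infty$.
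\end{lem}

\begin{proof}
Let $r(y)=\inf\{t\ge1:S^ty\in Y\}$ on $Y$, and let $r=0$ off $Y$. The sets $S^l\{r>l\}$, $l\ge0$, are disjoint, because a point of the $l$-th set last visited $Y$ exactly $l$ steps ago. So $\int r\,dm\le m(X)$, and for every $\ep>0$,
\[ \sum_{t\ge1}m\{r\circ S^t>\ep t\}=\sum_{t\ge1}m\{r>\ep t\}\le m(X)/\ep. \]
By the Borel--Cantelli lemma, for almost every $y$ the numbers $r(S^ty)$, $t\ge0$, are finite and $o(t)$. Thus $\max_{0\le t\le L}r(S^ty)=o(L)$. When $y\in Y$, this maximum bounds every run in $[0,L]$. Apply the same argument to $S^{-1}$ for the runs in $[-L,0]$.
\end{proof}

\section{Folding/unfolding sequences}\label{sec: sequences}

Consider maps $f_n:G_n\to G_{n+1}$ all of whose finite compositions are changes of marking. They form an \emph{unfolding sequence} if the graphs are indexed by $n\le0$, and a \emph{folding sequence} if they are indexed by $n\ge0$. We write $\phi_n$ for the composition $G_n\to G_0$ in the first case and for $G_0\to G_n$ in the second. The sequence is \emph{reduced} if there are no proper subgraphs $E_n\subset G_n$, each containing an edge, such that $f_n$ maps $E_n$ isomorphically onto $E_{n+1}$ whenever $|n|$ is large.

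\subsection{Length measures}
A \emph{length measure} $\lambda$ gives the edges of each $G_n$ nonnegative lengths, not all zero, so that every edge has the same length as its image path. As usual, length is spread along the edges as a non-atomic measure in such a way that $f_n$ preserves the length of each subarc of an edge. This gives a path metric on $G_n$, or a pseudo-metric if some arcs have length zero. The total length of $G_n$ is $V_n$.

\subsection{Limits in moduli space}\label{subsec: moduli}
A subsequence $(G_{n_i})$ \emph{converges} to a metric graph $G$, with \emph{approximating maps} $\pi_i:G_{n_i}\to G$, if two conditions hold. First, $\pi_i$ collapses each component of a subgraph, the \emph{pinched part}, to a point and identifies the quotient with $G$. Second, after division by $V_{n_i}$, the length of the pinched part tends to zero and the lengths of the other edges tend to the positive lengths of the corresponding edges of $G$. In the body of \cite{NPR14} this limit is written $G/E$.

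Let $H^0_n,\ldots,H^k_n$ be given by \eqref{eq: majority}. For each $i$, the subgraphs $\pi_i(H^j_{n_i})$ form a transverse decomposition of $G$, and $G$ has only finitely many of these with $k+1$ terms. Sorting the indices $i$ accordingly gives the subsequences in Theorem \ref{main}. Along each of them
\begin{equation}\label{eq: constant}
H^j:=\pi_i(H^j_{n_i})
\end{equation}
does not depend on $i$. No other subsequence is taken in the proof.

\section{Unfolding sequences}\label{sec: unfolding}

In this section we assume (U), and limits in $n$ are taken as $n\to-\infty$. For an edge $e$ of $G_n$, let $|e|$ be the number of edges in the path $\phi_n(e)$. Let $h_n$ be the least value of $|e|$ over the edges of $G_n$.

\begin{lem}\label{growth}
We have $h_n\to\infty$.
\end{lem}

\begin{proof}
Since $h_n\ge h_{n+1}$, the alternative is that $h_n$ equals a constant $h$ for all large $|n|$. For these $n$, the map $f_n$ takes each edge with $|e|=h$ onto a single edge with the same property. An inverse limit of nonempty finite sets is nonempty, so there are edges $e_n$ with $f_n(e_n)=e_{n+1}$ for all large $|n|$. Loops map to loops, so eventually the $e_n$ are all loops or all non-loops. Then $f_n$ is an isomorphism between these one-edge subgraphs, and the sequence is not reduced.
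\end{proof}

\subsection{The legal lamination and its cells}
The \emph{legal lamination} $\Lambda$ is the set of lines in $G_0$ that lift under every $\phi_n$. It is compact and invariant under $S$ and $\iota$, and its elements are called \emph{leaves}.

By Lemma \ref{unique lift}, the lift of a leaf $\omega$ to $G_n$ is unique. The times at which it meets vertices cut $\BR$ into intervals with integer endpoints, which we call \emph{blocks}. We write $\omega_n$ for the lift, reparametrized as a line so that $\omega_n[0,1]$ is the edge whose block contains $[0,1]$. For an oriented edge $e$ of $G_n$ and an integer $0\le s<|e|$, put
\[ P(e,s)=\{\omega\in\Lambda:\ \omega_n[0,1]=e,\text{ with block }[-s,|e|-s]\}. \]
These sets are closed, by compactness, and the nonempty ones form a finite partition $\CP_n$ of $\Lambda$. (It is a Kakutani--Rokhlin partition.) The lift of $\omega$ to $G_{n+1}$ is the $f_n$-image of its lift to $G_n$, so $\CP_n$ refines $\CP_{n+1}$. With $\bar e$ denoting $e$ reversed, we have
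\[ P(e,s)=S^sP(e,0),\qquad \iota P(e,s)=P(\bar e,|e|-1-s). \]
Hence a current $\mu$ on $\Lambda$ gives the same measure to all the sets $P(e,s)$ and $P(\bar e,s)$. This number is the \emph{weight} $\mu_n(e)$ of the unoriented edge $e$. Summing over oriented edges, $\sum_e|e|\,\mu_n(e)=\mu(\Lambda)$, and so
\begin{equation}\label{eq: small weights}
\sum_e\mu_n(e)\le\mu(\Lambda)/h_n.
\end{equation}

\subsection{Transverse decomposition for an unfolding sequence}
Define $H^j_n$ by \eqref{eq: majority}, with $m^j_n(e)=\mu^j_n(e)$.

\begin{thm}\label{central edge}
For $\mu^j$-almost every leaf $\omega$, the edge $\omega_n[0,1]$ lies in $H^j_n$ for all large $|n|$. In particular $H^j_n$ contains an edge for all large $|n|$.
\end{thm}

\begin{proof}
This is Lemma \ref{majority}, once we know that $\CP_0,\CP_{-1},\ldots$ generate for $\mu=\mu^1+\cdots+\mu^k$. Take a cylinder set, defined by prescribing $\omega[-r,r]$. If $r\le s\le|e|-r$, then $\omega[-r,r]$ is constant on $P(e,s)$, so this cell is contained in the cylinder or disjoint from it. By \eqref{eq: small weights} the other cells of $\CP_n$ have total measure at most $2r\mu(\Lambda)/h_n$, which tends to zero by Lemma \ref{growth}.
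\end{proof}

\subsection{Pinching along an unfolding sequence}

\begin{thm}\label{nearby edges}
For $\mu^j$-almost every leaf $\omega$ and every $R>0$, the longest edge of $\omega_n^R$ that is not in $H^j_n$ has length $o(V_n)$.
\end{thm}

\begin{proof}
Choose $C$ so that the positive edge lengths of $G_0$ lie in $[1/C,C]$. Assume first that all edge lengths are positive. Then $V_n\ge h_n/C\to\infty$. By Theorem \ref{central edge}, the sets
\[ Y_q=\{\omega\in\Lambda:\ \omega_n[0,1]\subset H^j_n\text{ for all }n\le q\},\qquad q\le0, \]
cover $\mu^j$-almost all of $\Lambda$. So we may assume that $\omega$ lies in some $Y_q$ and satisfies the conclusion of Lemma \ref{gaps} for $Y=Y_q$.

Let $n\le q$, and consider an edge of $\omega_n^R$ that is not in $H^j_n$. Its block $[a,b]$ lies in $[-L,L]$, where $L=C(R+2)V_n$. For $a\le t<b$ this edge is the central edge of $(S^t\omega)_n$, so $S^t\omega\notin Y_q$. Thus $b-a=o(L)$, uniformly over such edges, and the edge has length at most $C(b-a)=o(V_n)$.

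If some edges of $G_0$ have length zero, we simply do not count them. Let $Z$ be the set of leaves for which $\omega[0,1]$ has positive length. The conclusion is shift invariant, and it is trivial for leaves whose orbit misses $Z$. So we may assume that $\mu^j(Z)>0$ and $\omega\in Z$. The set $Z$ is a union of cells of $\CP_n$, at most $CV_n$ for each oriented edge, so \eqref{eq: small weights} again forces $V_n\to\infty$. Now run the same argument with $Y_q\cap Z$ in place of $Y_q$, and with the first return map to $Z$, which preserves $\mu^j|_Z$, in place of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(U)}]
There is $\delta>0$ such that, for large $i$, every edge not collapsed by $\pi_i$ has length at least $\delta V_{n_i}$. Let $\omega$ satisfy Theorems \ref{central edge} and \ref{nearby edges}. For large $i$, the path $\omega_{n_i}^R$ contains an edge of $H^j_{n_i}$, and all of its edges outside $H^j_{n_i}$ are collapsed. Each maximal subpath made of these outside edges has an endpoint in $H^j_{n_i}$, so it collapses to a point of $\pi_i(H^j_{n_i})$. By \eqref{eq: constant}, $\pi_i(\omega_{n_i}^R)\subset H^j$.

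Finally, $\omega_n[a,b]\subset\omega_n^R$ as soon as $R\ge|a|+|b|$. So for fixed $a<b$, every accumulation of the paths $\pi_i(\omega_{n_i}[a,b])$ lies in $H^j$.
\end{proof}

\section{Folding sequences}\label{sec: folding}

In this section we assume (F).

\subsection{The limit tree and its length measures}
Let $T_n$ be the universal cover of $G_n$, with the pseudo-metric $d_n$ given by $\lambda$. The maps $f_n$ lift to equivariant $1$-Lipschitz surjections, so
\[ d(x,y)=\lim_{n\to\infty}d_n(\cover\phi_n(x),\cover\phi_n(y)) \]
is a pseudo-metric on $T_0$. The associated metric space is an $\BR$-tree $T$, the \emph{limit tree}. The map $T_0\to T$ factors through every $T_n$. An edge of $T_n$ remains reduced under all later maps, so it is sent monotonically onto an arc of $T$ of the same length. (In \cite{NPR14}, $T$ is obtained from a topological tree by collapsing sets of diameter zero. The argument below applies unchanged to measures on that tree.)

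A \emph{length measure on $T$} is an $F_N$-invariant family of finite non-atomic Borel measures on the compact arcs of $T$, compatible with restriction \cite{Gui00}. Arc length is one, and we again call it $\lambda$. A nonzero length measure is \emph{ergodic} if, whenever it is a sum of two length measures, both are multiples of it. Hypothesis (F) says that $\lambda=\lambda^1+\cdots+\lambda^k$, with the $\lambda^j$ ergodic and pairwise non-proportional.

The definition has two standard consequences. First, the $\lambda^j$ are mutually singular on each arc: the infimum of two of them is a length measure that is a multiple of both, so it vanishes. Second, a continuous invariant function $\rho:T\to\BR$ is constant $\lambda^j$-almost everywhere: for each $c$, one of the restrictions of $\lambda^j$ to $\{\rho>c\}$ and $\{\rho\le c\}$ must vanish.

Pulling back along edges, we regard the $\lambda^j$ as mutually singular measures on $G_0$ with sum $\lambda$. For an edge $e$ of $G_n$, the \emph{weight} $\lambda^j_n(e)$ is the $\lambda^j$-measure of the image in $T$ of any lift of $e$.

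\subsection{Cells}
The finite sets $\phi_n^{-1}(\text{vertices of }G_n)$ increase with $n$. The $n$-th one cuts $G_0$ into open intervals, which we call the cells of $\CP_n$. Let $X\subset G_0$ be the complement of the countable, hence null, set of all cut points. Then the $\CP_n$ restrict to nested finite partitions of $X$. A cell $P$ of $\CP_n$ is mapped by $\phi_n$ homeomorphically onto the interior of an edge $e$. Since $T_0\to T$ factors through $T_n$,
\begin{equation}\label{eq: cell weight}
\lambda^j(P)=\lambda^j_n(e).
\end{equation}

\begin{lem}\label{cells shrink}
For every $x\in X$ we have $\lambda(P_n(x))\to0$.
\end{lem}

\begin{proof}
For $y\in G_0$, the distance from $\phi_n(y)$ to the vertex set of $G_n$ is non-increasing in $n$. Call its limit $\rho(y)$. Lifted to $T_0$, the function $\rho$ is invariant and $1$-Lipschitz for $d$, so it descends to a continuous invariant function on $T$. By ergodicity, $\rho$ takes at most $k$ values outside a $\lambda$-null set.

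Let $I$ be the intersection of the intervals $P_n(x)$. For $y\in I$, the distance from $\phi_n(y)$ to the vertex set is the length from $y$ to the nearer end of $P_n(x)$. So $\rho(y)$ is the length from $y$ to the nearer end of $I$. Every level set of this function on $I$ is $\lambda$-null. Hence $\lambda(I)=0$.
\end{proof}

\subsection{Transverse decomposition for a folding sequence}
Define $H^j_n$ by \eqref{eq: majority}, with $m^j_n(e)=\lambda^j_n(e)$.

\begin{thm}\label{folding}
For $\lambda^j$-almost every $x\in G_0$, the point $\phi_n(x)$ is interior to an edge of $H^j_n$ for all large $n$. In particular $H^j_n$ contains an edge for all large $n$.
\end{thm}

\begin{proof}
Intervals with endpoints in $X$ generate the Borel sets of $X$. Such an interval differs from a union of cells of $\CP_n$ only within the two cells containing its endpoints. So the partitions generate, by Lemma \ref{cells shrink}. Apply Lemma \ref{majority} and \eqref{eq: cell weight}.
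\end{proof}

Applying $\pi_i$ and using \eqref{eq: constant} gives case (F). This completes the proof of Theorem \ref{main}.

\section{Complements}\label{sec: complements}

\subsection{The finite splitting is necessary}\label{subsec: example}
For $n\in\BZ$, let $G_n$ be the rose with petals $a,b,c,d$. For even $n$, let $f_n$ send $a\mapsto ab$, $b\mapsto a$ and fix $c,d$. For odd $n$, let it send $c\mapsto cd$, $d\mapsto c$ and fix $a,b$. The sequence is reduced in both directions. Let $s>1$ satisfy $s^4=s^2+1$, and give $(a,b,c,d)$ the lengths
\[ s^{-n}(s^3,s,s^2,1)\quad(n\text{ even}),\qquad s^{-n}(s^2,1,s^3,s)\quad(n\text{ odd}). \]
This is a length measure. After rescaling, all the $G_n$ are isometric to one rose $G$ with four different petal lengths, so the whole sequence converges to $G$. For any choice of approximating maps and large $|n|$, the longest petal of $G$ is the image of $a$ when $n$ is even and of $c$ when $n$ is odd.

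The limit tree is covered by the translates of two subtrees, coming from $a\cup b$ and $c\cup d$, and distinct members of this cover share at most a point. Each of the two is dual to the uniquely ergodic golden-slope foliation of a punctured torus. So the ergodic components $\lambda^1,\lambda^2$ are the restrictions of $\lambda$ to $a\cup b$ and $c\cup d$. The petal $a$ makes up at least half the length of each of the paths $ab$ and $a$. Hence every $\phi_n$, $n\ge0$, sends at least half of $\lambda^1$ into $a$, and likewise at least half of $\lambda^2$ into $c$. If one decomposition satisfied (F) along the whole sequence, then $H^1$ and $H^2$ would both contain the longest petal.

For $n\le0$, take ergodic currents on $\Lambda$ carried by $a\cup b$ and by $c\cup d$. The path $\omega_n[0,3]$ crosses $a$ for every leaf of the first, and crosses $c$ for every leaf of the second. So no single decomposition satisfies (U) either.

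\subsection{Masses and frequencies}
Theorems 4.7, 5.6 and 5.9 of \cite{NPR14} describe the decomposition by the masses of edges. These descriptions follow from Theorems \ref{central edge} and \ref{folding}.

Write $m^j$ for $\mu^j$ or $\lambda^j$. Let $X_n(e)$ be the union of the cells of $\CP_n$ belonging to the unoriented edge $e$, and put $w^j_n(e)=m^j(X_n(e))$. Up to a factor $2$ for orientations in case (U), this is the product of width and length used in \cite{NPR14}. Pass to a subsequence along which the graphs $G_n$, with their subgraphs $H^j_n$, are identified with a fixed graph and fixed subgraphs $K^j$. Arrange also that each $w^j_n(e)$ converges, and is summable if its limit is zero.

By the two theorems and dominated convergence, $w^j_n(e)\to0$ unless $e\subset K^j$. Move into $K^0$ every edge for which all $k$ limits vanish. Then, for $1\le j\le k$,
\[ \lim_n w^j_n(e)>0\ \text{ if }e\subset K^j,\qquad \sum_n w^j_n(e)<\infty\ \text{ otherwise.} \]
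By the Borel--Cantelli lemma, Theorems \ref{central edge} and \ref{folding} hold for these smaller subgraphs along the subsequence. So does Theorem \ref{nearby edges}, with the same proof.

Let $e\subset K^j$, $j\ge1$. In case (F) we get $\lambda^l_n(e)/\lambda^j_n(e)=w^l_n(e)/w^j_n(e)\to0$ for $l\ne j$. In case (U), suppose that $\mu^j$ is an ergodic probability current, and let $\nu_n$ be its normalized restriction to $X_n(e)$. For large $|n|$ the measure $\nu_n$ is flip invariant, is bounded by a fixed multiple of $\mu^j$, and differs from $S_*\nu_n$ by at most $2/h_n$ in norm. Every weak limit of $(\nu_n)$ is therefore a probability current bounded by a multiple of $\mu^j$, and so equals $\mu^j$.

Now let $\gamma$ be a path with $p$ edges in $G_0$. Its frequency in $\phi_n(e)$, averaged over the two orientations of $e$, is within $p/h_n$ of $\nu_n\{\omega[0,p]=\gamma\}$. Hence this frequency tends to $\mu^j\{\omega[0,p]=\gamma\}$.

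\subsection{Pinching along a folding sequence}
Theorem \ref{nearby edges} has a counterpart for folding, which corresponds to \cite[Theorem 5.11]{NPR14}: for $\lambda^j$-almost every $x$ and every $R$, the cells of $\CP_n$ that lie within distance $RV_n$ of $x$ and do not map into $H^j_n$ have length $o(V_n)$. For this statement we use the Lebesgue density theorem in place of Lemma \ref{gaps}.

By Lemma \ref{cells shrink}, $\sum_{P\in\CP_n}\lambda(P)^2=\int\lambda(P_n(x))\,d\lambda(x)\to0$. Each of the at most $3N-3$ edges of $G_n$ is the image of a cell, so $V_n\to0$. By Theorem \ref{folding} and the inequality $\lambda^j\le\lambda$, for $\lambda^j$-almost every $x$ there is $q$ such that $x$ is a $\lambda$-density point of
\[ Y_q=\{y\in X:\ \phi_n(y)\in H^j_n\text{ for all }n\ge q\}. \]
For $n\ge q$, the cells in question miss $Y_q$ and are contained in the ball of radius $(R+1)V_n$ about $x$. So their total length is $o(V_n)$.

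\end{document}
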